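\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[ruled,vlined,norelsize]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Hiring Teams over Time]{Hiring Teams over Time:\\ Correlated Costs and Combinatorial Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an online problem where a firm has to maintain a team of workers for $n$ time steps. In each step it sees new wage offers and may sign contracts, which start at once and whose durations cannot be changed later. The goal is to minimize the total cost. Constant competitive ratios were known only for a team of one and i.i.d.\ wages.
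We give a $27$-competitive algorithm for every matroid constraint and, more generally, for every firm whose workers are gross substitutes. The offers may form any exchangeable sequence, such as an adversarial list in random order, and the algorithm needs neither their distribution nor $n$.
For submodular covering constraints with total requirement $r$, we show that the optimal competitive ratio is $\Theta(\log^2 r/\log\log r)$. The lower bound holds already for set cover with i.i.d.\ offers from a known distribution.
Finally, the trivial ratio $n$ is optimal when the team has to form an $s$--$t$ path, and also for a team of one when the wages follow a stationary Markov chain.
\end{abstract}

\keywords{online algorithm, prophet inequality, secretary problem, matroid, gross substitutes, submodular cover}

\maketitle

\section{Introduction}

Prophet inequalities and secretary problems compare a decision maker who accepts or rejects offers one at a time with a prophet who sees all of them in advance. For maximization objectives, the theory reaches far beyond the selection of a single offer. Constant guarantees hold under every matroid constraint, both for known distributions \cite{KW12} and for unknown values in random order \cite{Sin26,ABH26}. Minimization behaves differently. A buyer who must accept one of $n$ i.i.d.\ prices cannot come within any constant factor of the prophet \cite{EHLM15}.

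Disser et al.~\cite{DFG20} found a natural procurement model that escapes this impossibility. A firm needs one worker at all times. One applicant arrives per step, and the firm decides on the spot for how long to employ them. Contracts may overlap. For i.i.d.\ wages they obtained a constant competitive ratio, and they asked how correlated costs can be handled. A second question is suggested by the maximization theory. A firm usually needs a team, such as $k$ workers, a qualified worker for each of several jobs, or a set of leased links that connects its sites. For which requirements does a prophet inequality survive?

We address both questions in the following model. There is a set of \emph{roles}. In each step the firm receives an \emph{offer}, which lists a wage for every role, and it may hire any roles at these wages for durations of its choice. It also pays an operating cost that depends on the current team. An infinite operating cost expresses a hard constraint. Wages within an offer may be correlated arbitrarily, and the sequence of offers is only assumed to be exchangeable. This covers i.i.d.\ offers, offers that depend on a common hidden state of the market, and the secretary model, in which an adversary writes down $n$ offers that are then shuffled.

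\subsection{Results and Outline}

In \S~\ref{sec:gs}, we give a $27$-competitive algorithm for every operating cost under which the roles are gross substitutes, the standard assumption in the labor market model of Kelso and Crawford \cite{KC82}. In particular, the team may be required to span an arbitrary matroid. The algorithm knows neither the distribution nor the horizon, and for matroids it uses only comparisons between wages. To our knowledge, this is the first constant guarantee in this model for correlated costs, for random order, and for combinatorial constraints. For a single role and an unknown i.i.d.\ distribution, it improves the ratio $48$ of \cite{DFG20}. The analysis uses a random supermodular potential that is built from offers which have not yet arrived.

In \S~\ref{sec:sub}, the team must attain the maximum $r$ of an integer-valued monotone submodular function. For example, its members must together possess each of $r$ skills. We show that the optimal competitive ratio is $\Theta(\log^2 r/\log\log r)$. A natural approach halves the expected deficit $\log r$ times in a row. This loses a factor $\log r$ in wages and another one in waiting time. Our algorithm saves a factor $\log\log r$ in waiting time by using each offer on all levels of a binary subdivision of time. Its analysis reveals the arrival times bit by bit, so that every level has fresh randomness. The matching lower bound is a set cover instance whose skills are pairs of tournaments.

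In \S~\ref{sec:limits}, we show that neither kind of assumption can be dropped. Hiring a new team in every step is always $n$-competitive. No algorithm does better if the team must contain an $s$--$t$ path, even for i.i.d.\ offers. No algorithm does better for a single role either, if exchangeability is weakened to stationarity.

The algorithms rest on two sampling lemmas, whose proofs are collected in \S~\ref{sec:sampling}.

\subsection{Related Work}

For a single role and a known i.i.d.\ distribution, Disser et al.~\cite{DFG20} proved a competitive ratio of $6.052$. Chi and Perez-Salazar \cite{CP26} improved it to $4.179$ asymptotically and gave a lower bound of $2.472$. In that special case, these upper bounds are smaller than ours. Chi and Perez-Salazar also showed that no constant ratio is possible for independent wages that are not identically distributed. Maximization over time was studied by Abels et al.~\cite{APS22} and by Perez-Salazar and Verdugo \cite{PV24}. For the static minimization problem, positive results are known under restrictions on the distribution, see Livanos and Mehta \cite{LM24} and Li and Wu \cite{LW26}.

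The matroid secretary conjecture was recently proved by Singla \cite{Sin26}, and Abdi et al.~\cite{ABH26} obtained the optimal ratio. We do not use these results. Their difficulty lies in keeping the selection independent, whereas we may hire too much but must eventually span the whole matroid. Zhang \cite{Zha26} determined the ratio $\Theta(\log^2 n/\log\log n)$ for maximization under downward-closed constraints. We know of no connection to our bound of the same form. In online set cover and submodular cover \cite{GKL21,GL20}, the requirements arrive online and all sets remain available. In our problem the requirement is fixed and the opportunities to buy arrive online.

We borrow several ideas. Using the duration of a contract to search for its successor, and falling back to shorter searches upon failure, is the principle of \cite{DFG20}. Geometrically shrinking intervals were used by Ajtai et al.~\cite{AMW01} to minimize expected ranks. Accepting an offer if it takes part in the optimum of the offers seen so far, and analyzing this rule backwards in time, follows Kesselheim et al.~\cite{KRTV13}. Kesselheim and T\"onnis \cite{KT17} applied that technique to submodular objectives.

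\section{Preliminaries}\label{sec:model}

We write $[n]=\{1,\dots,n\}$ and use $\log$ for the binary logarithm. Let $R$ be a finite set of roles, and let $g\colon 2^R\to[0,\infty]$ be a known non-increasing operating cost. In step $t\in[n]$, an offer $x_t\in[0,\infty]^R$ is revealed. An infinite wage means that the role is unavailable. The algorithm may then sign any number of contracts. A contract for role $e$ of duration $\ell$ costs $\ell x_t(e)$ and puts $e$ into the team in steps $t,\dots,t+\ell-1$. In each step of $[n]$, the algorithm additionally pays the value of $g$ on its current team. If $g$ takes only the values $0$ and $\infty$, we call the teams with $g=0$ \emph{feasible}. The problem of \cite{DFG20} is the case $|R|=1$, $g(\emptyset)=\infty$, $g(R)=0$.

Let $\ALG_n$ be the cost of an online algorithm, and let $\OPT_n$ be the least cost achievable with knowledge of all offers. The algorithm is \emph{$c$-competitive} if $\E[\ALG_n]\le c\,\E[\OPT_n]$ for every $n$. Except in Theorem~\ref{thm:markov}, the offers are \emph{exchangeable}, i.e., their joint distribution is invariant under permutations of the steps.

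Write $x(S)=\sum_{e\in S}x(e)$. The cost per step of completing a team $I$ at wages $x$ is
\[
V(x,I)=\min_{S\subseteq R}\bigl\{x(S)+g(I\cup S)\bigr\},\qquad\text{and we set}\quad V(x)=V(x,\emptyset).
\]
We denote the coordinatewise minimum by $\wedge$ and put $v_i=\E[V(x_1\wedge\dots\wedge x_i)]$. The sequence $v_i$ is non-increasing. We assume $v_1<\infty$, since otherwise the prophet has infinite expected cost. By exchangeability, any $i$ fixed steps give the same value $v_i$.

\begin{proposition}\label{pro:opt}
We have $\E[\OPT_n]\ge\sum_{i\in[n]}v_i$. Moreover, there is an $n$-competitive algorithm whenever the offers are identically distributed.
\end{proposition}

\begin{proof}
A role that is under contract in step $i$ earns at least its smallest wage in $x_1,\dots,x_i$. Hence step $i$ costs at least $V(x_1\wedge\dots\wedge x_i)$. The \emph{myopic} algorithm hires, in each step $t$, a team attaining $V(x_t)$ for one step. Its expected cost is $nv_1$.
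\end{proof}

To break ties, we attach an independent uniform tag in $[0,1]$ to every offer. This preserves exchangeability and makes the offers distinct. For a nonempty set $Q$ of offers, let $x_Q$ be their coordinatewise minimum. Assign each role to the offer in $Q$ with the lowest wage for it, using the tags in case of a tie. In this way every $S\subseteq R$ is partitioned into $|Q|$ possibly empty \emph{pieces}, one for each offer. Ties between sets of roles are broken by a fixed rule.

For a non-increasing supermodular function $G\colon 2^R\to[0,\infty)$, let $\Delta_G(P\mid J)=G(J)-G(J\cup P)$. This quantity is non-increasing in $J$, and therefore
\begin{equation}\label{eq:subadd}
\sum\nolimits_{j}\Delta_G(P_j\mid J)\;\ge\;\Delta_G\Bigl(\bigcup\nolimits_j P_j\Bigm| J\Bigr).
\end{equation}

\section{Substitutable Roles}\label{sec:gs}

A valuation $u\colon 2^R\to\mathbb{R}$ satisfies \emph{gross substitutes} if, for all prices $p\le p'$ and every maximizer $S$ of $u(S)-p(S)$, some maximizer at prices $p'$ contains all $e\in S$ with $p(e)=p'(e)$. We say that $g$ \emph{has substitutes} if $g$ is finite and $g(\emptyset)-g$ satisfies gross substitutes, or if $g$ is a pointwise limit of such operating costs.

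Standard examples of these valuations are matroid rank functions and assignment valuations, see \cite{PL17}. Thus we may charge a penalty $B$ for each missing unit of rank in a matroid. Letting $B\to\infty$, we may require the team to span the matroid. We may also let $g(S)$ be the cheapest way to do a list of jobs, where each member of $S$ can take one job at a job-dependent cost and each job can be outsourced at a given price. With a finite $g$, the model includes the case in which the roles are $n$ individual applicants who arrive one per step in random order.

We use the following theorem of Ausubel and Milgrom \cite{AM02}: if a monotone valuation $u$ satisfies gross substitutes, then its indirect utility $p\mapsto\max_S\{u(S)-p(S)\}$ is submodular on $\mathbb{R}_{\ge0}^R$.

\begin{lemma}\label{lem:super}
If $g$ has substitutes and $V(x)<\infty$, then $V(x,\cdot)$ is finite, non-increasing, supermodular, and at most $g$.
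\end{lemma}

\begin{proof}
Only supermodularity needs an argument. Suppose first that $g$ and $x$ are finite. By the cited theorem, $p\mapsto V(p)$ is supermodular. Let $x^I$ arise from $x$ by setting the wages in $I$ to zero. As $g$ is non-increasing, $V(x,I)=V(x^I)$. The claim follows because $x^{I\cup J}$ and $x^{I\cap J}$ are the coordinatewise minimum and maximum of $x^I$ and $x^J$. Since $V(x,I)$ is a minimum of finitely many sums, the inequality passes to limits in $g$ and $x$.
\end{proof}

For the constraint of spanning a matroid, the lemma also follows directly from the identity $V(x,I)=\int_0^\infty\bigl(\rk(R)-\rk(I\cup\{e:x(e)\le y\})\bigr)\,\mathrm{d}y$.

\subsection{The Algorithm}

For every power of two $T=1,2,4,\dots$, a separate \emph{planner} assembles a team for the steps $T,\dots,2T-1$ (cf.~Algorithm~\ref{alg:gs}). All its contracts end with step $2T-1$. The planners run in parallel and ignore each other. Planner $T$ does nothing before step $T/8$, so only finitely many are active at any time.

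A planner works in \emph{rounds} of lengths $b=T/2,T/4,\dots,4$. There are no rounds for $T\le4$. Let $I$ be the team that the planner hired in previous rounds. It only observes the first quarter of a round. In each later step, it computes an optimal completion of $I$ from the offers of the round so far, and it hires the piece of the current offer. Wages are inflated by a factor $\lambda_i\ge1$ in this computation, which has no effect in the case of a hard constraint. In step $T$, the planner completes its team from the offer $x_T$.

\begin{algorithm}[tb]
\caption{Planner $T$ of a $27$-competitive algorithm for substitutable roles.}\label{alg:gs}
$I\leftarrow\emptyset$\;
\For{$b\leftarrow T/2,T/4,\dots,4$}{
  $a\leftarrow b/4$, and let $z_i$ denote $x_{T-2b+i}$ for $i\in[b]$\;
  \For{$i\leftarrow a+1,\dots,b$, upon arrival of $z_i$,}{
    $\ell_i\leftarrow T+2b-i$; \ $\lambda_i\leftarrow \ell_i(i-1)/(aT)$; \ $z_{\le i}\leftarrow z_1\wedge\dots\wedge z_i$\;
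    $S_i\leftarrow$ a minimizer of $\lambda_i z_{\le i}(S)+g(I\cup S)$\;
    $Y_i\leftarrow$ the piece of $S_i$ that belongs to $z_i$ among $z_1,\dots,z_i$\;
    hire $Y_i$ for $\ell_i$ steps\;
  }
  $I\leftarrow I\cup Y_{a+1}\cup\dots\cup Y_b$\;
}
in step $T$, hire a minimizer of $x_T(S)+g(I\cup S)$ for $T$ steps\;
\end{algorithm}

\subsection{Analysis}

Later rounds see fewer offers and thus higher wages. To compensate, each round must shrink the work that is left for all later rounds, at wages that are not yet known. The next lemma, proven in \S~\ref{sec:round}, provides this. It holds for every supermodular potential, including one that depends on the future.

\begin{lemma}\label{lem:round}
Let $z_1,\dots,z_b$ be consecutive offers and $1\le a<b$. Let $I\subseteq R$ and a non-increasing supermodular function $G\colon2^R\to[0,\infty)$ with $\E[G(\emptyset)]<\infty$ be determined by the other offers. For $a<i\le b$, let $S_i$ be determined by $I$ and the unordered set $\{z_1,\dots,z_i\}$, and let $Y_i$ be its piece that belongs to $z_i$. Put $w_i=\frac{a}{i(i-1)}$. Then
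\begin{align}
\E[z_i(Y_i)]&=\tfrac1i\,\E[z_{\le i}(S_i)],\label{eq:wage}\\
\E[G(I\cup Y_{a+1}\cup\dots\cup Y_b)]&\le\frac ab\,\E[G(I)]+\sum_{i=a+1}^b w_i\,\E[G(I\cup S_i)].\label{eq:shrink}
\end{align}
\end{lemma}

We charge to planner $T$ the full price of its contracts, even if they extend beyond step $n$. If $T\le n$, we also charge it $T$ times the operating cost of its final team. Since $g$ is non-increasing, these charges add up to at least $\ALG_n$.

\begin{lemma}\label{lem:planner}
If $g$ has substitutes, the expected charge of planner $T$ is at most
\[
\min\Bigl\{T,\frac{16}{T}\Bigr\}\,v_1+\sum_{b}\Bigl(\frac{2b}{T}\Bigr)^{2}\sum_{b/4<i\le\min\{b,n\}}\frac{T+2b-i}{i}\,v_i,
\]
where $b$ ranges over the lengths of its rounds.
\end{lemma}

\begin{proof}
First let $T\le n$. We define random functions backwards in time. Let $G_{\mathrm{end}}=V(x_T,\cdot)$. For the round of length $b$, let $G_b^+$ be the function of the next round, or $G_{\mathrm{end}}$ if there is none, and set
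\[
G_b=\tfrac14\,G_b^++\sum_{i=a+1}^b w_i\,V(\lambda_i z_{\le i},\cdot).
\]
We have $\sum_i w_i=1-a/b=3/4$. By Lemma~\ref{lem:super}, all these functions are non-increasing, supermodular, and at most $g$. They are integrable because $v_1<\infty$. Note that $G_b^+$ depends only on offers after round $b$.

Let $I_b$ be the value of $I$ at the start of round $b$, and let $I_b^+$ be its value at the end. We claim that the expected charge from round $b$ on is at most $T\,\E[G_b(I_b)]$. The charge in step $T$, including the operating cost, is exactly $T\,G_{\mathrm{end}}(I)$. By induction, the expected charge from round $b$ on is thus at most
\[
\sum_i\ell_i\,\E[z_i(Y_i)]+T\,\E[G_b^+(I_b^+)].
\]
We apply Lemma~\ref{lem:round} with $G=G_b^+\le g$. Since $\ell_i/i=Tw_i\lambda_i$, the last expression is at most
\[
\frac T4\,\E[G_b^+(I_b)]+T\sum_i w_i\,\E\bigl[\lambda_i z_{\le i}(S_i)+g(I_b\cup S_i)\bigr]=T\,\E[G_b(I_b)],
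\]
where the equality is the choice of $S_i$. This proves the claim.

It remains to expand the function of the first round at $I=\emptyset$. The terms of round $b$ are multiplied by $1/4$ once for each earlier round, that is, by $(2b/T)^2$. Likewise $G_{\mathrm{end}}$ is multiplied by $\min\{1,16/T^2\}$. As $\lambda_i\ge1$, we have
\[
Tw_i\,\E[V(\lambda_iz_{\le i})]\le Tw_i\lambda_iv_i=\ell_iv_i/i.
\]
This gives the stated bound.

If $T>n$, we set $G_{\mathrm{end}}=0$ and keep only the rounds and terms that belong to steps up to $n$. The functions are still supermodular and at most $g$. A round that is cut short has $G_b^+=0$, and for it the induction step needs only \eqref{eq:wage} and $g\ge0$. The rest of the argument is unchanged.
\end{proof}

Summing over the planners yields the main result of this section.

\begin{theorem}\label{thm:gs}
For every operating cost with substitutes and every exchangeable sequence of offers, the planners of Algorithm~\ref{alg:gs} form a $27$-competitive algorithm. It uses neither $n$ nor the distribution of the offers.
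\end{theorem}

\begin{proof}
Lemma~\ref{lem:planner} gives $\E[\ALG_n]\le\sum_{i\in[n]}c_iv_i$ with $c_1=\sum_T\min\{T,16/T\}=11$. For $i\ge2$ and a power of two $b$ with $b/4<i\le b$, the planners $T=2^{j+1}b$ together contribute at most
\[
\sum_{j\ge0}4^{-j}\,\frac{2^{j+1}b+2b-i}{i}=\frac{20b}{3i}-\frac43
\]
to $c_i$. For real $y>0$, let $\beta(y)=2^{\lceil\log y\rceil}$. The only possible values of $b$ are $\beta(i)$ and $2\beta(i)$. Hence $c_i\le20\beta(i)/i-8/3$, and this also holds for $i=1$.

Next, $\beta(i)/i\le\int_{i-1}^i\beta(y)/y\,\mathrm{d}y$. Indeed, $\beta$ is constant on $(i-1,i]$ for $i\ge2$, and for $i=1$ the integral equals $2\ln2$. For $m\in[n]$ and $\beta=\beta(m)$, we obtain
\[
\sum_{i=1}^m\frac{\beta(i)}{i}\le\int_0^m\frac{\beta(y)}{y}\,\mathrm{d}y=\beta\ln2+\beta\ln\frac{2m}{\beta}=\beta\ln\frac{4m}{\beta}\le\frac{4m}{e},
\]
using $\ln y\le y/e$. Thus $\sum_{i\le m}c_i\le(80/e-8/3)\,m<27m$ for all $m\in[n]$. Since the $v_i$ are non-negative and non-increasing, summation by parts gives $\sum_ic_iv_i\le27\sum_iv_i$. Proposition~\ref{pro:opt} completes the proof.
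\end{proof}

If the team has to span a matroid, then $S_i$ can be taken to be a cheapest basis of the matroid contracted by $I$. The algorithm then runs in polynomial time and uses only comparisons of wages and independence queries.

\section{Submodular Covering Constraints}\label{sec:sub}

Let $f\colon2^R\to\{0,\dots,r\}$ be monotone and submodular with $f(R)=r\ge4$. In this section, a team $S$ is feasible if and only if $f(S)=r$. The \emph{deficit} $D=r-f$ is non-increasing and supermodular. The completion cost $V(x,\cdot)$, however, need not be supermodular, since a team with a small deficit may be as expensive to complete as the empty team. A planner must therefore remove the whole deficit before it falls back to a shorter search. We assume that $n$ is known, and we place no restriction on running time.

\subsection{A Competitive Algorithm}

Fix an integer $m\ge1$. For a set $Q$ of at least $m$ offers, take a cheapest feasible team at wages $x_Q$, and let $P(Q,z)$ be its piece that belongs to $z\in Q$. For $|Q|<m$, let $P(Q,z)=\emptyset$. A \emph{half-sample} of a set contains each element independently with probability $1/2$.

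Our basic step is the following \emph{split} of a set $N$ of offers. Each offer is declared \emph{early} or \emph{late} by an independent fair coin. Each late offer $z$ draws an independent half-sample $Q_z$ of the early offers, and we hire $P(Q_z\cup\{z\},z)$ at the wages of $z$. The order among the early offers and the order among the late offers play no role. The following lemma is proven in \S~\ref{sec:split}.

\begin{lemma}\label{lem:split}
Fix $N$. Let $Q^*$ contain each offer of $N$ independently with probability $1/4$, and let $\theta_N=\Pr[|Q^*|\ge m]$. The expected total wage per step of the pieces hired in a split of $N$ is $2\,\E\bigl[V(x_{Q^*})\one_{|Q^*|\ge m}\bigr]$. Their union $Y$ satisfies
\[
\E[D(J\cup Y)]\le(1-\theta_N/2)\,D(J)\qquad\text{for every fixed }J\subseteq R.
\]
\end{lemma}

We need $\Theta(\log r)$ splits of $\Theta(m)$ offers each, but we cannot afford to wait for that many disjoint sets of offers. Let $d$ be the smallest positive integer with $d\,2^{d-1}\ge4\ln(8r)$, and put $k=2^{d-1}$ and $\kappa=32k$. Then
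\begin{equation}\label{eq:param}
dk=\Theta(\log r)\qquad\text{and}\qquad k=\Theta(\log r/\log\log r).
\end{equation}
A \emph{phase} with parameter $m$ (cf.~Algorithm~\ref{alg:phase}) carries out $dk$ splits within only $\kappa m$ steps. It has $d$ levels, and on each level the steps are divided into $k$ groups. As the addresses are sorted, the early members of a group arrive before its late members. Hence a phase can be executed online.

\begin{algorithm}[tb]
\caption{A phase with parameter $m$, occupying $\kappa m$ consecutive steps.}\label{alg:phase}
draw $\kappa m$ independent uniform strings in $\{0,1\}^d$, sort them lexicographically, and assign them to the steps in this order as \emph{addresses}\;
give each step an independent uniform \emph{label} in $\{0,1\}^d$\;
\For{each level $j\in[d]$}{
  group the steps by address bits $1,\dots,j-1$ and label bits $j+1,\dots,d$\;
  call a step early on level $j$ if its address bit $j$ is $0$, and late otherwise\;
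}
\For{each arriving offer $z$ and each level on which its step is late}{
  draw a half-sample $Q_z$ of the early offers in its group on that level\;
  hire $P(Q_z\cup\{z\},z)$\;
}
\end{algorithm}

\begin{lemma}\label{lem:phase}
Conditioned on the unordered set of its offers and on all other offers, a phase hires a feasible team with probability at least $3/4$. The unconditional expectation of its total wage per step is at most $2dk\,v_m$.
\end{lemma}

\begin{proof}
Under the conditioning, the offers of the phase arrive in uniformly random order. The addresses and labels of these offers are therefore independent and uniform.

We analyze the groups in an order that is unrelated to time. First reveal all labels. Then go through the levels $j=1,\dots,d$, and within a level through its groups. For each group, reveal the $j$-th address bits of its members and the samples they draw on this level. When a group is reached, its set $N$ of members is already determined, and so is the union $J$ of the pieces hired by previous groups. The bits to be revealed are fresh fair coins. By Lemma~\ref{lem:split}, the group multiplies the deficit by at most $e^{-\theta_N/2}$ in conditional expectation. Let $\Sigma$ be the sum of $\theta_N$ over all $dk$ groups, and let $Y$ be the hired team. Then
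\[
\E\bigl[D(Y)\,e^{\Sigma/2}\bigr]\le r.
\]
An infeasible team has deficit at least $1$. Thus the probability that $Y$ is infeasible and $\Sigma\ge dk/2$ is at most $re^{-dk/4}\le1/8$.

Each offer belongs to a given group independently with probability $1/k$. So the set $Q^*$ of that group contains each offer of the phase independently with probability $1/(4k)$, and $|Q^*|$ has mean $8m$. By the Chernoff bound,
\[
\E[1-\theta_N]=\Pr[|Q^*|<m]\le e^{-(7/8)^2\cdot4m}<1/16.
\]
Markov's inequality applied to $dk-\Sigma$ gives $\Pr[\Sigma<dk/2]\le1/8$. This proves the first claim.

Now remove the conditioning. Given $|Q^*|=i\ge m$, the set $Q^*$ is distributed like the set of the first $i$ offers, so $V(x_{Q^*})$ has expectation $v_i\le v_m$. By Lemma~\ref{lem:split}, each group contributes at most $2v_m$ to the expected wage.
\end{proof}

The full algorithm acts myopically in the steps $t<2\kappa$. For every power of two $T$ with $2\kappa\le T\le n$, a planner covers the steps $T,\dots,2T-1$ as follows. It divides the steps $1,\dots,T-\kappa$ into consecutive phases of lengths $T/2,T/4,\dots,\kappa$. It executes them with independent randomness until one of them, on its own, hires a feasible team. If all phases fail, it hires a cheapest feasible team from $x_T$ in step $T$. All its contracts end with step $2T-1$.

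\begin{theorem}\label{thm:subupper}
For every submodular covering constraint with requirement $r$ and every exchangeable sequence of offers, this algorithm is $O(\log^2r/\log\log r)$-competitive. It does not use the distribution of the offers.
\end{theorem}

\begin{proof}
Consider the phase of planner $T$ with parameter $m$. It is preceded by $\log(T/(2\kappa m))$ phases. Condition on the unordered set of offers of each preceding phase, and on all later offers. The orders within the preceding phases are then independent. By Lemma~\ref{lem:phase}, they all fail with probability at most $(2\kappa m/T)^2$, whatever the later offers are. In the same way, the offer $x_T$ is needed with conditional probability at most $(\kappa/T)^2$. Contracts last at most $2T$ steps. With $m$ and $T$ ranging over powers of two and $m\le n$, we obtain
\begin{align*}
\E[\ALG_n]&\le2\kappa v_1+\sum_{T\ge2\kappa}T\Bigl(\frac\kappa T\Bigr)^2v_1+\sum_m\sum_{T\ge2\kappa m}2T\Bigl(\frac{2\kappa m}{T}\Bigr)^2\,2dk\,v_m\\
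&=3\kappa v_1+16\,dk\kappa\sum_m mv_m.
\end{align*}
Since $mv_m\le2\sum_{m/2<i\le m}v_i$, Proposition~\ref{pro:opt} bounds the competitive ratio by $3\kappa+32dk\kappa=O(dk^2)$. The theorem follows from \eqref{eq:param}.
\end{proof}

\subsection{A Matching Lower Bound}

Our lower bound uses roles that are arcs $(i,j)$ between distinct vertices of a large set $[M]$, possibly in several colors. Each offer makes available only arcs that leave one random vertex. A prophet can buy two opposite arcs from two offers. An online algorithm would have to guess a future vertex to do the same.

\begin{lemma}\label{lem:acyclic}
Suppose that in step $t$ only arcs with tail $u_t$ have finite wages, where $u_t\in[M]$ is uniform and independent of the past. For every online algorithm and every integer $W$, the following holds with probability at least $1-n(n+W)/M$: either the algorithm signs more than $W$ contracts for arcs, or the arcs it hires form an acyclic digraph.
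\end{lemma}

\begin{proof}
Call step $t$ bad if $u_t$ equals an earlier $u_s$ or the head of one of the first $W$ arcs hired before step $t$. Each step is bad with probability at most $(n+W)/M$. Suppose that no step is bad and at most $W$ contracts for arcs are signed. Then the $u_t$ are distinct, and the head of an arc hired in step $t$ is either some $u_s$ with $s<t$ or not a tail at all. This excludes cycles.
\end{proof}

Let $L$ be a large integer. In this subsection we set
\[
k=\lfloor L/\log L\rfloor,\qquad n=kL,\qquad W=nkL,\qquad M=4n(n+W).
\]
A \emph{tournament} is a set of arcs that contains exactly one of $(i,j)$ and $(j,i)$ for all $i\ne j$. Two opposite arcs thus meet every tournament.

\begin{lemma}\label{lem:tournaments}
There is a family $\mathcal T$ of at most $2^{5L/2}$ tournaments on $[M]$ such that an acyclic set $A$ of arcs is disjoint from some member of $\mathcal T$ whenever
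\begin{enumerate}
\item[(i)] $|A|\le L$, or
\item[(ii)] $|A|\le kL$ and the arcs of $A$ have at most $k$ distinct tails.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), a uniformly random tournament is disjoint from $A$ with probability at least $2^{-L}$.

In case (ii), order $[M]$ uniformly at random, and take the tournament of all $(i,j)$ such that $i$ precedes $j$. The set $A$ touches at most $k+kL\le L^2$ vertices. Since $A$ is acyclic, its tails can be listed so that every arc between two of them points backwards. With probability at least $(L^2)^{-k}\ge4^{-L}$, the tails come last among the touched vertices and appear in the listed order. In that event the tournament is disjoint from $A$.

Draw $s=\lceil3\cdot4^LL^2\ln M\rceil$ tournaments of each kind independently. A given $A$ meets all of them with probability at most $M^{-3L^2}$. There are at most $M^{2L^2}$ sets of at most $L^2$ arcs, so some outcome works for all $A$. As $M$ is polynomial in $L$, we have $2s\le2^{5L/2}$ for large $L$.
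\end{proof}

\begin{theorem}\label{thm:sublower}
For every sufficiently large $r$, there is a set cover constraint with $r$ skills and a known distribution of i.i.d.\ offers for which every online algorithm has competitive ratio $\Omega(\log^2r/\log\log r)$.
\end{theorem}

\begin{proof}
Let $L=\lfloor(\log r)/5\rfloor$. The skills are the pairs $(\tau_1,\tau_2)\in\mathcal T\times\mathcal T$, with some duplicated so that there are exactly $r$. The roles are all arcs in two colors $c\in\{1,2\}$, and one further role $o$ that has every skill. An arc of color $c$ has skill $(\tau_1,\tau_2)$ if it lies in $\tau_c$. A team has all skills if and only if it contains $o$ or, for some color, its arcs of that color meet every member of $\mathcal T$.

In step $t$, we draw $u_t\in[M]$ uniformly. Role $o$ has wage $L$, and the arcs of color $1$ that leave $u_t$ have wage $1$. Independently with probability $1/(4L)$, the step is \emph{special}, and the arcs of color $2$ that leave $u_t$ have wage $1/k$. All other wages are infinite.

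Consider an online algorithm. The expected number of special steps is $k/4$. With probability at least $1/2$, there are at most $k$ of them and the conclusion of Lemma~\ref{lem:acyclic} holds. In this event, an algorithm that signs more than $W$ contracts for arcs pays at least $W/k=nL$. Otherwise its arcs are acyclic, and those of color $2$ have at most $k$ tails. By Lemma~\ref{lem:tournaments}, its team in every step contains $o$, more than $L$ arcs of color $1$, or more than $kL$ arcs of color $2$. Each step then costs at least $L$. Hence $\E[\ALG_n]\ge nL/2$.

We turn to the prophet. The $u_t$ fail to be distinct with probability at most $n^2/(2M)\le1/(8n)$. In that case the prophet employs $o$ throughout, which contributes at most $L/8$ to its expected cost. Otherwise, let $\sigma<\sigma'$ be the first two special steps, where we continue the sequence beyond $n$ if necessary, so that $\E[\sigma']=8L$. The prophet employs $o$ in step $1$. It hires $(u_1,u_2)$ and $(u_2,u_1)$ of color $1$ in steps $1$ and $2$, and keeps them through step $\min\{\sigma',n\}$. If $\sigma'\le n$, it hires $(u_\sigma,u_{\sigma'})$ and $(u_{\sigma'},u_\sigma)$ of color $2$ in steps $\sigma$ and $\sigma'$, and keeps them to the end. Therefore
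\[
\E[\OPT_n]\le L/8+L+2\,\E[\sigma']+2n/k\le20L.
\]
The competitive ratio is at least $n/40=\Omega(L^2/\log L)$.
\end{proof}

\section{Arbitrary Constraints and Arbitrary Correlations}\label{sec:limits}

We now show that, without some structure in the constraint and in the correlations, the myopic algorithm of Proposition~\ref{pro:opt} is optimal.

\begin{theorem}\label{thm:path}
Let the roles be the edges of a graph, and let a team be feasible if it connects two given vertices. For all $n\ge2$ and $\varepsilon>0$, there is a series-parallel graph and a known distribution of i.i.d.\ offers such that every online algorithm has $\E[\ALG_n]\ge(n-\varepsilon)\,\E[\OPT_n]$.
\end{theorem}

\begin{proof}
Join the two vertices by an edge $o$ and, for each pair $\{i,j\}\subseteq[M]$, by a separate path of two edges named $(i,j)$ and $(j,i)$. Let $\delta>0$. In step $t$, the edge $o$ has wage $1$, the arcs that leave a uniform vertex $u_t$ have wage $\delta/n$, and all other wages are infinite. Let $W=\lceil n^2/\delta\rceil$, and choose $M$ with $n(n+W)/M\le\delta$.

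By Lemma~\ref{lem:acyclic}, with probability at least $1-\delta$ an online algorithm either signs more than $W$ contracts or needs $o$ in every step. In both cases it pays at least $n$. The prophet uses $o$ in step $1$ and the path $(u_1,u_2),(u_2,u_1)$ afterwards. If $u_1=u_2$, it uses $o$ throughout. Its expected cost is at most $1+2\delta+n/M\le1+3\delta$. It remains to take $\delta$ small.
\end{proof}

The next instance mixes almost immediately: from every state, the chain moves to one fixed state with probability close to $1$.

\begin{theorem}\label{thm:markov}
Let there be a single role, which must be filled at all times. For all $n$ and $\varepsilon>0$, there is a known stationary Markov chain of wages with finitely many states such that every online algorithm has $\E[\ALG_n]\ge(n-\varepsilon)\,\E[\OPT_n]$.
\end{theorem}

\begin{proof}
Let $B>1$ and $H\ge n$. The states are $0,\dots,H$. The wage is $0$ in state $0$ and $B^j$ in state $j\ge1$. From $j<H$ the chain moves to $j+1$ with probability $1/B$, and all other transitions lead to $0$. The stationary distribution satisfies $\pi_j=\pi_0B^{-j}$.

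The prophet keeps the first applicant until the chain reaches $0$, and pays nothing afterwards. This takes at most $B/(B-1)$ steps in expectation, so $\E[\OPT_n]\le\pi_0HB/(B-1)$.

Fix the random choices of an online algorithm and an initial state $1\le j\le H-n+1$. Let $\ell_t$ be the total duration of the contracts signed in step $t$ if the chain has climbed in every transition so far. Feasibility on the path that always climbs gives $\sum_{t\in[n]}\ell_t\ge n$. The first $t-1$ transitions climb with probability $B^{-(t-1)}$, and the wage is then $B^{j+t-1}$. So the expected cost from state $j$ is at least $\sum_t\ell_tB^j\ge nB^j$. Hence $\E[\ALG_n]\ge\pi_0(H-n+1)\,n$, and the ratio tends to $n$ as $B,H\to\infty$.
\end{proof}

\section{Analysis of the Sampling Steps}\label{sec:sampling}

It remains to prove the two lemmas on which the algorithms rest.

\subsection{A Round}\label{sec:round}

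\begin{proof}[Proof of Lemma~\ref{lem:round}]
For $a\le i\le b$, let $J_i=I\cup Y_{i+1}\cup\dots\cup Y_b$. Let $\mathcal F_i$ be generated by the offers outside the round, the offers $z_{i+1},\dots,z_b$, and the unordered set $\{z_1,\dots,z_i\}$. For $i>a$, the objects $G$, $J_i$ and $S_i$ are determined by $\mathcal F_i$. By exchangeability, given $\mathcal F_i$ the offer $z_i$ is uniform in $\{z_1,\dots,z_i\}$. Thus $Y_i$ is a uniformly random one of the $i$ pieces of $S_i$. The wages of the pieces add up to $z_{\le i}(S_i)$, which proves \eqref{eq:wage}.

By \eqref{eq:subadd}, we have $\E[\Delta_G(Y_i\mid J_i)\mid\mathcal F_i]\ge\Delta_G(S_i\mid J_i)/i$. Since $G(J_i\cup S_i)\le G(I\cup S_i)$, this gives
\[
\E[G(J_{i-1})]\le\frac{i-1}{i}\,\E[G(J_i)]+\frac1i\,\E[G(I\cup S_i)].
\]
Multiplying by $a/(i-1)$, we get
\[
\frac{a}{i-1}\,\E[G(J_{i-1})]\le\frac ai\,\E[G(J_i)]+w_i\,\E[G(I\cup S_i)].
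\]
The sum over $i=a+1,\dots,b$ telescopes to \eqref{eq:shrink}, because $J_b=I$.
\end{proof}

\subsection{A Split}\label{sec:split}

The previous argument does not apply to a split. The pieces hired for other late offers carry information about which offers are early, so a late offer is no longer exchangeable with the members of its sample. We get around this by comparing the split with one in which twice as many late offers take part.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Given that $z$ is late, $Q_z\cup\{z\}$ has the distribution of $Q^*$ given $z\in Q^*$. These two conditions have probabilities $1/2$ and $1/4$. The expected total wage is therefore
\[
2\,\E\Bigl[\sum\nolimits_{z\in Q^*}z\bigl(P(Q^*,z)\bigr)\Bigr]=2\,\E\bigl[V(x_{Q^*})\one_{|Q^*|\ge m}\bigr].
\]

For $\mu\in[0,1]$, consider the split in which each late offer takes part only with probability $\mu$, independently of everything else. Let $Y_\mu$ be the union of the hired pieces, and let $Y_\mu^{-z}$ be the union of those that belong to offers other than $z$. The function $h(\mu)=\E[D(J\cup Y_\mu)]$ is a non-increasing polynomial with $h(0)=D(J)$ and $h(1)=\E[D(J\cup Y)]$. The expectation is multilinear in the participation probabilities of the individual offers, so
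\begin{equation}\label{eq:russo}
-h'(\mu)=\frac12\sum_{z\in N}\E\Bigl[\Delta_D\bigl(P(Q_z\cup\{z\},z)\bigm|J\cup Y_\mu^{-z}\bigr)\Bigm|z\text{ is late}\Bigr].
\end{equation}

Let $\mu\le1/2$. Run a second split with participation probability $2\mu$. Let $A$ be its set of early offers and $Y'$ the union of its pieces. Realize $Q^*$ as a further independent half-sample of $A$. Fix $z$ and condition on $z\in Q^*$. Then $A\setminus\{z\}$ is a half-sample of $N\setminus\{z\}$, and $Q^*\setminus\{z\}$ is a half-sample of $A\setminus\{z\}$. Given $A$, each late offer independently has probability $\mu$ of taking part and drawing a sample that avoids $z$. If it does so, its sample is a half-sample of $A\setminus\{z\}$. Let $Y''\subseteq Y'$ be the union of the pieces of these offers.

It follows that $(Q^*,Y'')$ given $z\in Q^*$ has the same distribution as $(Q_z\cup\{z\},Y_\mu^{-z})$ given that $z$ is late. Replacing $Y''$ by its superset $Y'$ can only decrease $\Delta_D$. Thus \eqref{eq:russo} yields
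\[
-h'(\mu)\ge2\,\E\Bigl[\sum\nolimits_{z\in Q^*}\Delta_D\bigl(P(Q^*,z)\bigm|J\cup Y'\bigr)\Bigr].
\]
If $|Q^*|\ge m$, the pieces $P(Q^*,z)$ together form a feasible team. By \eqref{eq:subadd}, the sum is then at least $D(J\cup Y')$. Since $D(J\cup Y')\le D(J)$ always holds, we obtain
\[
-h'(\mu)\ge2\bigl(h(2\mu)-(1-\theta_N)D(J)\bigr)\ge2\bigl(h(1)-(1-\theta_N)D(J)\bigr).
\]
Integrating over $[0,1/2]$ gives
\[
D(J)-h(1)\ge D(J)-h(1/2)\ge h(1)-(1-\theta_N)D(J),
\]
that is, $h(1)\le(1-\theta_N/2)D(J)$.
\end{proof}

\section{Conclusion}

For exchangeable offers, we determined the order of the optimal competitive ratio for three classes of requirements. It is constant for matroids and gross substitutes, $\Theta(\log^2r/\log\log r)$ for submodular covering constraints, and $n$ for arbitrary constraints.

We do not claim that the constant $27$ is optimal, and it would be interesting to know whether general matroids are any harder than a single role. The algorithm for submodular constraints solves covering problems exactly, and we leave open whether its ratio can be achieved in polynomial time. Finally, the lower bounds of Theorems~\ref{thm:sublower} and~\ref{thm:path} use correlation between the wages within an offer. Better ratios may be possible when the wages of different roles are independent.

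\end{document}
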